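\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{{\mathbb{B}^n}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\lambda}
\newcommand{\cBE}{c_{\mathrm{BE}}}
\newcommand{\cloc}{c_{\mathrm{loc}}}
\newcommand{\cconc}{c_{\mathrm{conc}}}
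\newcommand{\cdich}{c_{\mathrm{dich}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of critical Poincar\'e--Sobolev stability]{Critical Poincar\'e--Sobolev stability on hyperbolic spaces: a short proof of the explicit bounds and of attainment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Shen and Wang recently proved explicit two-sided bounds for the Bianchi--Egnell constant $\cBE$ of the critical Poincar\'e--Sobolev inequality on $\Bn$, $n\ge4$, and showed that $\cBE$ is attained. We give a short proof of these results for all $\frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4$. It needs no flow, no two-bubble expansion and no decay rates for the ground state. Two one-dimensional facts replace them. The first is the inequality
\[
  S_n<2^{\frac2n}S_\lambda
\]
between the Euclidean and the hyperbolic sharp constants, which makes the dichotomy threshold redundant. The second is that a suitably normalized flux of the relevant radial eigenfunction is monotone, which gives the strict local bound.

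\medskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 46E35, 35A23; Secondary 26D10, 35B33.

\noindent\textit{Key words and phrases.} Poincar\'e--Sobolev inequality, stability constant, extremals, hyperbolic space, Hardy inequality, log-concavity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
This article gives a simpler proof of the theorems of Li, Shen and Wang \cite{LSW} on the stability constant of the critical Poincar\'e--Sobolev inequality. Some background comes first.

On $\R^n$, let $p:=2^\ast=\frac{2n}{n-2}$ and $q:=p-1$. The best constant $S_n$ in $\norm{\nabla v}_{L^2}^2\ge S_n\norm{v}_{L^p}^2$ and the extremals were found by Aubin \cite{Aubin} and Talenti \cite{Talenti}. Answering a question of Brezis and Lieb \cite{BL85}, Bianchi and Egnell \cite{BE} bounded the deficit of this inequality from below by a multiple of the squared distance to the extremals. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} made the multiple explicit by transporting a local estimate along a flow. K\"onig \cite{K23,K25} showed that the best multiple lies strictly below a local threshold and a two-bubble threshold, and concluded that it is attained. On closed manifolds a one-bubble threshold appears instead, as shown by Andrade, K\"onig, Ratzkin and Wei \cite{AKRW}. An introduction to the subject is \cite{Frank}.

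Now let $\Bn$ be the unit ball with the hyperbolic metric $\rho^2|\mathrm{d}x|^2$, where $\rho:=\frac2{1-|x|^2}$, and with volume element $\mathrm{d}v$, distance $d$ and origin $o$. Our standing assumptions are
\[
  n\ge4,\qquad \lambda_0:=\frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4 .
\]
Then $\norm f_\lambda^2:=\int_\Bn(|\nabla_\Bn f|^2-\lambda f^2)\dd v$ defines an equivalent Hilbert norm on $H^1(\Bn)$, with inner product $\ip\cdot\cdot$. Let $S_\lambda$ be the best constant in the \emph{critical Poincar\'e--Sobolev inequality}
\begin{equation}\label{eq:PS}
  \delta(f)^2:=\norm f_\lambda^2-S_\lambda\norm f_{L^p}^2\ge0\quad\text{for every }f\in H^1(\Bn).
\end{equation}
By work of Mancini and Sandeep \cite{MS}, the nonzero extremals form the cone $\Z:=\{c\,\U_\xi:c\ne0,\ \xi\in\Bn\}$, where $\U_\xi:=\U(d(\cdot,\xi))$ and $\U$ is the positive radial finite-energy solution of
\begin{equation}\label{eq:EL}
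  -\Delta_\Bn\U-\lambda\U=\U^q .
\end{equation}
With distances measured in $\norm\cdot_\lambda$, we set
\[
  \sigma(f):=\frac{\dist(f,\Z)^2}{\norm f_\lambda^2},\qquad
  Q(f):=\frac{\delta(f)^2}{\dist(f,\Z)^2},\qquad
  \cBE:=\inf_{f\in H^1(\Bn)\setminus(\Z\cup\{0\})}Q(f).
\]
Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM} proved that $\cBE>0$. Let $1<q<\mu_3$ be the first three distinct eigenvalues of
\begin{equation}\label{eq:lin}
  (-\Delta_\Bn-\lambda)\Psi=\mu\,\U^{q-1}\Psi,\qquad\Psi\in H^1(\Bn).
\end{equation}
The next three theorems are Theorems~1.1--1.3 of \cite{LSW}, the second one in a slightly stronger form.

\begin{theorem}\label{thm:local}
One has
\[
  \cloc:=\lim_{s\downarrow0}\ \inf_{0<\sigma(f)\le s}Q(f)=1-\frac q{\mu_3}.
\]
\end{theorem}

The global bounds involve the concentration and dichotomy thresholds
\[
  \cconc:=1-\frac{S_\lambda}{S_n},\qquad\cdich:=2-2^{\frac{n-2}n},
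\]
and the following continuous decreasing function of $s\in(0,1)$, in which $u:=\frac s{1-s}$:
\begin{equation}\label{eq:nu}
  \nu(s):=1-\frac q{\mu_3}-\begin{cases}
    2u^{\frac12}+\frac12u,&n=4,\\
    \frac{28}{27}\bigl(u^{\frac12}+u^{\frac23}\bigr),&n=5,\\
    \frac2pu^{\frac{q-1}2},&n\ge6.
  \end{cases}
\end{equation}

\begin{theorem}\label{thm:global}
One has
\begin{equation}\label{eq:main}
  0<\sup_{0<s<1}s\nu(s)\le\cBE<\min\{\cloc,\cconc\}\qquad\text{and}\qquad\cconc<\tfrac12\cdich .
\end{equation}
In particular,
\[
  0<\min\Bigl\{\sup_{0<s<1}s\nu(s),\tfrac12\cdich\Bigr\}\le\cBE<\min\{\cloc,\cconc,\cdich\}.
\]
\end{theorem}

\begin{theorem}\label{thm:attain}
The infimum $\cBE$ is attained in $H^1(\Bn)\setminus(\Z\cup\{0\})$.
\end{theorem}

\begin{remark}
The addition to \cite{LSW} is the inequality $\cconc<\frac12\cdich$, that is, $(S_\lambda/S_n)^{\frac n2}>\frac12$. It has a further consequence. Wei, Yan and Yang \cite[Theorem~1.2]{WYY} exclude the set of those $\lambda$ for which $(S_\lambda/S_n)^{\frac n2}\in\{\frac12,\frac13,\dots\}$, and prove that this set is finite. It is in fact empty.
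\end{remark}

To our knowledge, \cite{LSW} contains the only earlier proof of these theorems. Ours differs from it in four main places.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item For $\cBE<\cloc$ one must show that a radial eigenfunction has a nonzero cubic integral. This is the main difficulty in \cite{LSW}, where it is resolved by comparing speeds, zeros and fluxes on the two flanks of the ground state. We show instead that a single function is decreasing, and the sign follows by integration by parts (Lemma~\ref{lem:radial}).
\item The bound $\cBE<\cdich$ needs no test functions. It follows from $S_n<2^{\frac2n}S_\lambda$, which comes from Hardy's identity and a rearrangement on the line (Lemma~\ref{lem:two}).
\item The bound $\cBE<\cconc$ needs no expansion of the quotient. On a small ball the correction due to the distance is absorbed in the $L^2$ term, and the classical Brezis--Nirenberg inequality applies (Proposition~\ref{prop:conc}).
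\item The lower bound needs neither a flow nor a Palais--Smale analysis. We minimize the energy over $\{\sigma\ge s\}$, using the same compactness lemma as for Theorem~\ref{thm:attain}.
\end{enumerate}
In addition, a convexity inequality computes the distance of the local test functions to $\Z$. This removes the need for the implicit function theorem and for second derivatives of $\xi\mapsto\U_\xi$.

The remaining ideas are borrowed. Proposition~\ref{prop:local} is the local estimate of \cite{LSW}, in the tradition of \cite{BE,DEFFL}, and the passage from $\nu(s)$ to $s\nu(s)$ is as in \cite{DEFFL,LSW}. The third-order test and the harmonic of degree two come from \cite{K23}. The reduction to degrees zero and two, and the use of cylindrical variables for degree zero, come from \cite{LSW}. Section~\ref{sec:attain} condenses the argument of \cite{K25} as adapted in \cite{LSW}. No statement of \cite{LSW} is used without proof.

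Section~\ref{sec:prelim} lists the results we quote and studies the ground state. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, Theorem~\ref{thm:global} in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:attain} in Section~\ref{sec:attain}.

\section{Preliminaries}\label{sec:prelim}
Functions are real-valued, and $H^1$ and $L^p$ refer to $(\Bn,\mathrm{d}v)$ unless another space is indicated. Geodesic polar coordinates about $o$ are written $(r,\theta)$. We put
\[
  \Lambda:=\lambda-\lambda_0\in(0,\tfrac14),\qquad a:=\tfrac{n-2}2,\qquad\M:=\{f\in H^1:\norm f_{L^p}=1\}.
\]

\subsection{Quoted results}\label{subsec:quoted}
Apart from textbook material and the sharp Euclidean Sobolev inequality, we use four published results.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R1} \emph{The ground state} \cite{MS}. One has $0<S_\lambda<S_n$. The extremal $\U$ is smooth, positive and radially decreasing, and the $\U_\xi$ are the only positive solutions of \eqref{eq:EL} in $H^1$. This covers all nonzero nonnegative weak solutions, which are classical and positive by \cite{BK} and the strong maximum principle.
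\item\label{R2} \emph{The spectrum} (\cite[Section~3]{BGKM}, \cite[Theorem~1.1]{GS}). The space $H^1$ has an orthogonal basis of eigenfunctions of \eqref{eq:lin}, with eigenvalues tending to infinity. The two lowest eigenvalues are $1$ and $q$. Their eigenspaces are spanned by $\U$ and by $\Phi_i:=-\theta_i\,\partial_r\U$, $1\le i\le n$, respectively.
\item\label{R3} \emph{The Brezis--Nirenberg inequality} \cite[Lemma~1.1]{BN}. If $n\ge4$, $\alpha>0$ and $B\subset\R^n$ is a ball, then some $v\in C_c^\infty(B)$ satisfies $\int_B(|\nabla v|^2-\alpha v^2)\dd x<S_n\norm v_{L^p(\R^n)}^2$.
\item\label{R4} \emph{The Brezis--Lieb lemma} \cite{BL83}. If $f_k$ is bounded in $L^p$ and $f_k\to f$ almost everywhere, then $\norm{f_k}_{L^p}^p=\norm f_{L^p}^p+\norm{f_k-f}_{L^p}^p+o(1)$.
\end{enumerate}

\subsection{Elementary identities}
By \eqref{eq:EL} and equality in \eqref{eq:PS},
\[
  \ip f{\U_\xi}=\int f\,\U_\xi^q\dd v,\qquad A:=\norm\U_\lambda^2=\int\U^p\dd v=S_\lambda^{\frac n2}.
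\]
Minimizing $\norm{f-c\,\U_\xi}_\lambda$ first in $c$ gives
\begin{equation}\label{eq:dist}
  \dist(f,\Z)^2=\norm f_\lambda^2-m(f)^2,\qquad m(f):=A^{-\frac12}\sup_{\xi\in\Bn}|\ip f{\U_\xi}|.
\end{equation}
Approximation by compactly supported functions shows that $\xi\mapsto\U_\xi$ is continuous into $H^1$ and that $\U_\xi\rightharpoonup0$ as $d(o,\xi)\to\infty$. So the supremum is attained, and $\dist(f,\Z)=0$ only on $\Z\cup\{0\}$. Both $\sigma$ and $Q$ are invariant under isometries and under multiplication by nonzero constants. Since $\sigma\le1$,
\begin{equation}\label{eq:sigmaQ}
  1-\frac{S_\lambda}{\norm f_\lambda^2}=\sigma(f)Q(f)\le Q(f)\quad\text{for every }f\in\M\setminus\Z .
\end{equation}
Also, by \eqref{eq:dist}, whenever $c\le\cBE$,
\begin{equation}\label{eq:N}
  N_c(f):=(1-c)\norm f_\lambda^2+c\,m(f)^2\ge S_\lambda\norm f_{L^p}^2\quad\text{for every }f\in H^1 .
\end{equation}

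\subsection{The conformal change of variables}\label{subsec:conformal}
If $f\in H^1$, then $\tilde f:=\rho^af$ lies in $H_0^1$ of the Euclidean unit ball. Conformal covariance of $-\Delta_\Bn-\lambda_0$ gives
\begin{equation}\label{eq:conformal}
  \norm f_\lambda^2+\Lambda\norm f_{L^2}^2=\int|\nabla\tilde f|^2\dd x,\qquad
  \norm f_{L^2}^2=\int\rho^2\tilde f^2\dd x,\qquad
  \norm f_{L^p}^p=\int|\tilde f|^p\dd x .
\end{equation}
For radial functions we use the variable $t:=\log|x|\in(-\infty,0)$. Then $\frac{\mathrm{d}r}{\mathrm{d}t}=\sinh r=\rho|x|=1/\sinh|t|$. A prime always means $\frac{\mathrm{d}}{\mathrm{d}t}$, and $t$-integrals without limits are over $(-\infty,0)$. With $\omega:=|\mathbb S^{n-1}|$, the Euclidean Sobolev inequality for $|x|^{-a}W(\log|x|)$ reads
\begin{equation}\label{eq:cyl}
  S_n\Bigl(\omega\int_\R|W|^p\dd t\Bigr)^{\frac2p}\le\omega\int_\R(W'^2+a^2W^2)\dd t\quad\text{for every }W\in H^1(\R).
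\end{equation}
The ground state becomes $w:=|x|^a\rho^a\U=(\sinh r)^a\,\U\in H_0^1(-\infty,0)$. In particular, $w$ tends to $0$ at both endpoints. With $V:=a^2-\Lambda\sinh^2r$, we have
\begin{equation}\label{eq:w}
  -w''+Vw=w^q,\qquad\norm\U_\lambda^2=\omega\int(w'^2+Vw^2)\dd t,\qquad\norm\U_{L^p}^p=\omega\int w^p\dd t .
\end{equation}
The energy $\E:=\frac12w'^2-\frac12Vw^2+\frac1pw^p$ is familiar from uniqueness proofs \cite{KL,MS}, and its positivity is used in \cite{LSW}. We need a stronger property.

\begin{lemma}\label{lem:w}
The function $J:=2p\,\E/w^p$ is positive and strictly increasing, and $z:=w'/w$ satisfies
\begin{equation}\label{eq:z}
  pz'=-(q-1+J)\,w^{q-1}<0 .
\end{equation}
In particular, $w$ has exactly one critical point $t_\ast$, its maximum point.
\end{lemma}

\begin{proof}
The identity in \eqref{eq:z} follows from $z'=V-w^{q-1}-z^2$ and the definition of $\E$. Since $w^{q-1}=\sinh^2r\;\U^{q-1}$,
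\[
  \E'=-\tfrac12V'w^2=b\,w^p,\qquad b:=\Lambda\cosh r\;\U^{1-q},
\]
and $b$ is positive and strictly increasing. Smoothness of $\U$ at $o$ gives $w,w'\to0$ as $t\to-\infty$, so $\E(-\infty)=0$. Therefore
\[
  J(t)=2p\int_0^\infty b(t-\tau)\Bigl(\frac{w(t-\tau)}{w(t)}\Bigr)^p\dd\tau>0,
\]
and hence $z'<0$. It follows that $w(t-\tau)/w(t)=\exp\bigl(-\int_{t-\tau}^tz\bigr)$ increases with $t$. So the integrand is strictly increasing in $t$, and so is $J$.
\end{proof}

\subsection{The linearized spectrum}
By \ref{R2},
\begin{equation}\label{eq:gap}
  \norm\psi_\lambda^2\ge\mu_3\int\U^{q-1}\psi^2\dd v\quad\text{whenever }\psi\perp\U,\Phi_1,\dots,\Phi_n,
\end{equation}
with equality exactly on the eigenspace of $\mu_3$. Here and below orthogonality refers to $\ip\cdot\cdot$.

It is convenient to divide by the ground state. Define a probability measure and a bilinear form by
\[
  \mathrm{d}\pi:=A^{-1}\U^p\dd v,\qquad\D(h,g):=A^{-1}\int\U^2\,\nabla_\Bn h\cdot\nabla_\Bn g\dd v .
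\]
For $\U h,\U g\in H^1$ we then have
\begin{equation}\label{eq:gsr}
  \ip{\U h}{\U g}=A\Bigl(\D(h,g)+\int hg\dd\pi\Bigr),\qquad S_\lambda\norm{\U h}_{L^p}^2=A\norm h_{L^p(\pi)}^2 .
\end{equation}
The first identity follows from \eqref{eq:EL} by integration by parts for test functions, and by density in general. It shows that $\U\nabla_\Bn h$ is in $L^2$, and hence so is $h\nabla_\Bn\U$. Consequently $\U\phi(h)\in H^1$ for every Lipschitz function $\phi$.

\begin{lemma}\label{lem:bounded}
If $\U h$ is an eigenfunction of \eqref{eq:lin}, then $h$ is bounded.
\end{lemma}

\begin{proof}
We use Moser's iteration. For $\beta\ge1$ and $M>0$, let $h_M:=\min\{|h|,M\}$ and $g:=hh_M^{\beta-1}$. The chain rule, the inequality $\beta^2\le\beta(2\beta-1)$ and the equation give
\[
  \D(g,g)\le\beta\,\D(h,hh_M^{2\beta-2})=\beta(\mu-1)\int g^2\dd\pi .
\]
By \eqref{eq:PS} and \eqref{eq:gsr}, $\norm g_{L^p(\pi)}^2\le\beta\mu\int g^2\dd\pi$. Letting $M\to\infty$ gives $\norm h_{L^{p\beta}(\pi)}\le(\beta\mu)^{\frac1{2\beta}}\norm h_{L^{2\beta}(\pi)}$. Now iterate with $\beta=(\frac p2)^j$, $j\ge0$; the product of the constants converges.
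\end{proof}

\section{Explicit local stability}\label{sec:local}

\subsection{The estimate near the extremals}

\begin{proposition}\label{prop:local}
If $0<\sigma(f)<1$, then $Q(f)\ge\nu(\sigma(f))$.
\end{proposition}

\begin{proof}
\emph{Step 1: the nearest point.} Since $m(f)>0$, an isometry and a scalar factor reduce us to the case $|\ip f{\U_\xi}|\le\ip f\U=A$ for all $\xi$. Let $\varphi_s$ be the group of unit-speed translations along the $x_i$-axis. Then $\U_{\varphi_s(o)}-\U=\int_0^s\Phi_i\circ\varphi_{-\tau}\dd\tau$, and the integrand is continuous in $H^1$. We may therefore differentiate at the maximum point $\xi=o$, and we get $\ip f{\Phi_i}=0$.

Thus $f=\U(1+h)$ with $\U h\perp\U,\Phi_1,\dots,\Phi_n$, and $\dist(f,\Z)^2=\norm{\U h}_\lambda^2=Au$ with $u=\frac{\sigma(f)}{1-\sigma(f)}$. By \eqref{eq:gap}, \eqref{eq:gsr} and \eqref{eq:PS},
\begin{equation}\label{eq:moments}
  \int h\dd\pi=0,\qquad\int h^2\dd\pi\le\frac u{\mu_3},\qquad\norm h_{L^p(\pi)}^2\le u,
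\end{equation}
and
\begin{equation}\label{eq:Qh}
  Q(f)=\frac{1+u-\norm{1+h}_{L^p(\pi)}^2}u .
\end{equation}

\emph{Step 2: the expansion.} Let $\kappa:=0$ if $p\le3$, and $\kappa:=\frac{pq(q-1)}6$ if $3<p\le4$. We claim that
\[
  |1+x|^p\le1+px+\tfrac{pq}2x^2+\kappa|x|^3+|x|^p\quad\text{for every }x\in\R .
\]
Both sides agree to first order at $0$, so it suffices to compare second derivatives. For $y=|x|$ we need $(1+y)^{p-2}\le1+\frac{6\kappa}{pq}y+y^{p-2}$. If $p\le3$, this is the subadditivity of $y^{p-2}$. If $3<p\le4$, it follows by integrating $(1+y)^{p-3}\le1+y^{p-3}$.

Put $x=h$ and integrate, using \eqref{eq:moments} and, when $p>3$, the bound $\norm h_{L^3(\pi)}\le\norm h_{L^p(\pi)}$. Since $(1+y)^{\frac2p}\le1+\frac2py$, we obtain
\[
  \norm{1+h}_{L^p(\pi)}^2\le1+\frac q{\mu_3}u+\frac2p\bigl(\kappa u^{\frac32}+u^{\frac p2}\bigr).
\]
Hence $Q(f)\ge1-\frac q{\mu_3}-\frac{2\kappa}pu^{\frac12}-\frac2pu^{\frac{q-1}2}$. The pair $(\frac{2\kappa}p,\frac2p)$ is $(2,\frac12)$ for $n=4$, $(\frac{28}{27},\frac35)$ for $n=5$, and $(0,\frac2p)$ for $n\ge6$. Comparison with \eqref{eq:nu} completes the proof.
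\end{proof}

\subsection{Expansion to third order}

\begin{lemma}\label{lem:test}
Let $\Psi=\U h$ be an eigenfunction of \eqref{eq:lin} for $\mu_3$ with $\norm\Psi_\lambda^2=A$, and let $f_\ve:=\U+\ve\Psi$. For small $\ve\ne0$ we have $\dist(f_\ve,\Z)^2=A\ve^2$ and
\begin{equation}\label{eq:third}
  Q(f_\ve)=1-\frac q{\mu_3}-\frac{q(q-1)}3\,\ve\int h^3\dd\pi+O(\ve^2).
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $G_\xi:=\U_\xi^q-\U^q-q\,\U^{q-1}(\U_\xi-\U)\ge0$. If $\Theta$ is an eigenfunction with eigenvalue $\mu$, then \eqref{eq:EL} and \eqref{eq:lin} give $\int\Theta G_\xi\dd v=(1-\frac q\mu)\ip\Theta{\U_\xi-\U}$. We apply this to $\Theta=\Psi$, which is orthogonal to $\U$, and to $\Theta=\U$. By Lemma~\ref{lem:bounded},
\[
  \Bigl(1-\frac q{\mu_3}\Bigr)|\ip\Psi{\U_\xi}|\le\norm h_{L^\infty}\int\U G_\xi\dd v=(q-1)\norm h_{L^\infty}\bigl(A-\ip\U{\U_\xi}\bigr).
\]
As $\ip\U{\U_\xi}>0$, it follows for small $|\ve|$ that $|\ip{f_\ve}{\U_\xi}|\le A$ for all $\xi$, with equality at $\xi=o$. So \eqref{eq:dist} gives $\dist(f_\ve,\Z)^2=A\ve^2$.

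Since $h$ is bounded, $\int h\dd\pi=0$ and $\int h^2\dd\pi=\frac1{\mu_3}$, Taylor's formula gives
\[
  \norm{1+\ve h}_{L^p(\pi)}^2=1+\frac q{\mu_3}\ve^2+\frac{q(q-1)}3\ve^3\int h^3\dd\pi+O(\ve^4).
\]
Now use \eqref{eq:Qh} with $\ve h$ in place of $h$ and with $u=\ve^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
By Proposition~\ref{prop:local} and Lemma~\ref{lem:test}, for every $s\in(0,1)$,
\[
  \nu(s)\le\inf_{0<\sigma(f)\le s}Q(f)\le\lim_{\ve\to0}Q(f_\ve)=1-\frac q{\mu_3}.
\]
The left-hand side tends to the right-hand side as $s\downarrow0$.\qed

\section{Global lower bound}\label{sec:lower}
The goal of this section is the following estimate. The term $\cconc$ will be removed in Section~\ref{subsec:proof-global}.

\begin{proposition}\label{prop:lower}
For every $s\in(0,1)$ we have $\cBE\ge\min\{s\nu(s),\cconc\}$.
\end{proposition}

\subsection{The energy threshold}
One Euclidean bubble has less energy than two hyperbolic ground states.

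\begin{lemma}\label{lem:two}
One has $S_n<2^{\frac2n}S_\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: absorbing the potential.} We have $\Lambda\sinh^2r=\Lambda/\sinh^2t<\frac1{4t^2}$. On $(-\infty,t_\ast)$ both $w'$ and $-\frac w{2t}$ are positive. Hardy's identity in $H_0^1(-\infty,0)$ therefore gives
\begin{equation}\label{eq:hardy}
  \int\bigl(w'^2-\Lambda w^2\sinh^2r\bigr)\dd t>\int\Bigl(w'^2-\frac{w^2}{4t^2}\Bigr)\dd t=\int\Bigl(w'-\frac w{2t}\Bigr)^2\dd t\ge\int_{-\infty}^{t_\ast}w'^2\dd t .
\end{equation}

\emph{Step 2: doubling the level sets.} For $0<y<M:=w(t_\ast)$ write $\{w>y\}=(t_-(y),t_+(y))$. The length $l(y):=t_+(y)-t_-(y)$ decreases from $\infty$ to $0$, and $|\frac{\mathrm{d}l}{\mathrm{d}y}|\ge1/w'(t_-(y))$. Define a continuous even function on $\R$ by $W(\pm l(y)):=y$ and $W(0):=M$. Its superlevel sets are twice as long as those of $w$, so $\int_\R W^j\dd t=2\int w^j\dd t$ for $j=2,p$. Moreover,
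\[
  \int_\R W'^2\dd t=2\int_0^M\Bigl|\frac{\mathrm{d}l}{\mathrm{d}y}\Bigr|^{-1}\dd y\le2\int_0^Mw'(t_-(y))\dd y=2\int_{-\infty}^{t_\ast}w'^2\dd t .
\]
Inserting $W$ in \eqref{eq:cyl} and using \eqref{eq:hardy} and \eqref{eq:w}, we get $2^{\frac2p}S_n\norm\U_{L^p}^2<2\norm\U_\lambda^2=2S_\lambda\norm\U_{L^p}^2$. This is the claim, because $1-\frac2p=\frac2n$.
\end{proof}

\subsection{Nonzero weak limits below the threshold}
We smooth with the heat semigroup, as is customary for refined Sobolev inequalities \cite{Ledoux,Frank}.

\begin{lemma}\label{lem:limit}
Let $f_k\in\M$ satisfy $\limsup\norm{f_k}_\lambda^2<S_n$. After passing to a subsequence and composing with isometries, $f_k$ converges weakly in $H^1$ and almost everywhere to some $f\ne0$. The remainder $g_k:=f_k-f$ satisfies
\begin{equation}\label{eq:split}
  \norm{f_k}_\lambda^2=\norm f_\lambda^2+\norm{g_k}_\lambda^2+o(1),\qquad1=\norm f_{L^p}^p+\norm{g_k}_{L^p}^p+o(1).
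\end{equation}
\end{lemma}

\begin{proof}
Let $L:=-\Delta_\Bn-\lambda\ge0$ and $T:=\mathrm{e}^{-\tau L}$ with $\tau>0$. For $x\ge0$ we have $(x+\Lambda)(1-\mathrm{e}^{-\tau x})^2\le(1+\Lambda\tau)x$. So \eqref{eq:conformal}, the Euclidean Sobolev inequality and the spectral theorem give
\[
  S_n\norm{f_k-Tf_k}_{L^p}^2\le\norm{(L+\Lambda)^{\frac12}(1-T)f_k}_{L^2}^2\le(1+\Lambda\tau)\norm{f_k}_\lambda^2 .
\]
For a fixed small $\tau$ this yields $\limsup\norm{f_k-Tf_k}_{L^p}<1$, hence $\liminf\norm{Tf_k}_{L^p}>0$. Since $Tf_k$ is bounded in $L^2$, also $\liminf\norm{Tf_k}_{L^\infty}>0$. The operator $T$ commutes with isometries, so we may assume that $\liminf|Tf_k(o)|>0$. But $g\mapsto Tg(o)$ is a bounded linear functional on $L^2$, because the heat kernel is square integrable. Thus no weak limit of $f_k$ is zero. Local Rellich compactness gives convergence almost everywhere along a subsequence, and \eqref{eq:split} follows from weak convergence and \ref{R4}.
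\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Suppose that some $f_0\in\M\setminus\Z$ has $Q(f_0)<\min\{s\nu(s),\cconc\}$. Then $\nu(s)>0$ and $Q(f_0)<\nu(s)$, so $\sigma(f_0)>s$ by Proposition~\ref{prop:local}. By \eqref{eq:sigmaQ}, the number
\[
  E:=\inf\{\norm f_\lambda^2:f\in\M,\ \sigma(f)\ge s\}
\]
satisfies
\begin{equation}\label{eq:E}
  1-\frac{S_\lambda}E<s\nu(s)\qquad\text{and}\qquad E<S_n .
\end{equation}
Let $f_k=f+g_k$ be a minimizing sequence for $E$, arranged as in Lemma~\ref{lem:limit}.

\emph{Step 1: the constraint on $\sigma$ is inactive.} If $\sigma(f_k)\to s$ along a subsequence, then \eqref{eq:sigmaQ} and Proposition~\ref{prop:local} give $1-\frac{S_\lambda}E\ge s\nu(s)$, contrary to \eqref{eq:E}. So $\liminf\sigma(f_k)>s$.

\emph{Step 2: the limit solves the equation.} Fix $\phi\in H^1$. The norm and the distance to $\Z$ are Lipschitz, and $\norm{f_k}_\lambda^2\ge S_\lambda$. Hence, if $|\ve|$ is small, $\sigma(f_k+\ve\phi)\ge s$ for all large $k$. The definition of $E$ and H\"older's inequality then give
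\[
  \norm{f_k+\ve\phi}_\lambda^2\ge E\norm{f_k+\ve\phi}_{L^p}^2\ge E\Bigl(1+\ve\int|f_k|^{q-1}f_k\,\phi\dd v\Bigr)^2 .
\]
The functions $|f_k|^{q-1}f_k$ are bounded in $L^{p/q}$ and converge almost everywhere, hence weakly, to $|f|^{q-1}f$. Let $k\to\infty$. Both sides then equal $E$ at $\ve=0$, so their derivatives there agree:
\begin{equation}\label{eq:limit}
  \ip f\phi=E\int|f|^{q-1}f\,\phi\dd v .
\end{equation}

\emph{Step 3: only one piece carries mass.} Let $f^\pm$ be the positive and negative parts of $f$. By \eqref{eq:split}, the masses $x_\pm:=\norm{f^\pm}_{L^p}^p$ and $x_\infty:=\lim\norm{g_k}_{L^p}^p$ add up to $1$. Taking $\phi=f^\pm$ in \eqref{eq:limit} gives $\norm{f^\pm}_\lambda^2=Ex_\pm$, and then \eqref{eq:split} gives $\norm{g_k}_\lambda^2\to Ex_\infty$. By \eqref{eq:PS}, each of the three masses satisfies $Ex\ge S_\lambda x^{\frac2p}$. So, by \eqref{eq:E} and Lemma~\ref{lem:two}, each is either zero or at least $(S_\lambda/E)^{\frac n2}>\frac12$.

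Thus exactly one mass is nonzero. As $f\ne0$, we conclude that $f$ has one sign and that $f_k\to f$ in $H^1$. By \eqref{eq:limit} and \ref{R1}, $E^{\frac1{q-1}}|f|=\U_\xi$ for some $\xi$. Hence $\sigma(f_k)\to0$, which contradicts $\sigma(f_k)\ge s$.\qed

\section{Strict upper bounds}\label{sec:upper}

\subsection{The concentration and dichotomy channels}

\begin{proposition}\label{prop:conc}
One has $\cBE<\cconc<\frac12\cdich$.
\end{proposition}

\begin{proof}
Since $\frac12\cdich=1-2^{-\frac2n}$, the second inequality is Lemma~\ref{lem:two}. Suppose that the first one fails. We use \eqref{eq:N} with $c=\cconc$, together with $|\ip f{\U_\xi}|\le\U(o)^q\norm f_{L^1}$. This gives a constant $C$ such that
\[
  S_n\norm f_{L^p}^2\le\norm f_\lambda^2+C\norm f_{L^1}^2\quad\text{for every }f\in C_c^\infty(\Bn).
\]
Let $B$ be a ball about $o$ whose hyperbolic volume is at most $\frac\Lambda{2C}$. If $f$ is supported in $B$, then $C\norm f_{L^1}^2\le\frac\Lambda2\norm f_{L^2}^2$ by the Cauchy--Schwarz inequality. By \eqref{eq:conformal} and $\rho\ge2$, we obtain
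\[
  S_n\norm{\tilde f}_{L^p(\R^n)}^2\le\int_B\bigl(|\nabla\tilde f|^2-2\Lambda\tilde f^2\bigr)\dd x\quad\text{for every }\tilde f\in C_c^\infty(B).
\]
This contradicts \ref{R3}.
\end{proof}

\subsection{The local channel}

\begin{proposition}\label{prop:strict}
One has $\cBE<\cloc$.
\end{proposition}

By Lemma~\ref{lem:test}, all we need is one eigenfunction $\U h$ for $\mu_3$ with $\int h^3\dd\pi\ne0$.

\subsubsection{The spectral level \texorpdfstring{$\mu_3$}{mu3}}
Let $Y_2:=\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1$, a spherical harmonic of degree two.

\begin{lemma}\label{lem:sector}
The eigenvalue $\mu_3$ has an eigenfunction that is radial or of the form $R(r)Y_2(\theta)$ with $R\ge0$.
\end{lemma}

\begin{proof}
By separation of variables, there is an eigenfunction $R(r)Y(\theta)$, where $Y$ is a spherical harmonic of some degree $\ell$. The Rayleigh quotient of such a product is
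\[
  \mathcal R_\ell(R)=\frac{\int_0^\infty\bigl((\partial_rR)^2+\ell(\ell+n-2)R^2\sinh^{-2}r-\lambda R^2\bigr)\sinh^{n-1}r\dd r}{\int_0^\infty\U^{q-1}R^2\sinh^{n-1}r\dd r}.
\]
Lowering the degree keeps the product in $H^1$ and strictly lowers this quotient. If $\ell=0$, we are done.

If $\ell\ge2$, then $|R|Y_2$ is orthogonal to $\U$ and to the $\Phi_i$, and $\mathcal R_2(|R|)\le\mathcal R_\ell(R)=\mu_3$. So $|R|Y_2$ gives equality in \eqref{eq:gap} and is an eigenfunction for $\mu_3$.

Finally, $\ell=1$ is impossible. In that case $RY$ and $Y\partial_r\U$ would be eigenfunctions for $\mu_3$ and $q$. So $\mathcal R_0<\mathcal R_1\le\mu_3$ on the nonzero elements of the plane spanned by $R$ and $\partial_r\U$. One of these radial functions is orthogonal to $\U$, and all of them are orthogonal to the $\Phi_i$. This contradicts \eqref{eq:gap}.
\end{proof}

\subsubsection{The sign of the cubic integral}
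The function $k$ in the next proof is constant when $w$ is the Euclidean bubble and $wh$ is its dilation mode. Here the monotonicity of $J$ makes it decrease.

\begin{lemma}\label{lem:radial}
If $\U h$ is a radial eigenfunction for $\mu_3$, then $\int h^3\dd\pi\ne0$.
\end{lemma}

\begin{proof}
Put $\gamma:=\mu_3-1$. The function $h$ is smooth, bounded and nonconstant. For radial functions $\mathrm{d}\pi$ becomes $\frac\omega Aw^p\dd t$, and $\D(h,g)=\frac\omega A\int w^2h'g'\dd t$. So \eqref{eq:gsr} gives
\begin{equation}\label{eq:h}
  -(w^2h')'=\gamma w^ph,\qquad\int w^ph\dd t=0 .
\end{equation}

\emph{Step 1: $h$ is monotone.} Let $\Var(g):=\frac12\iint(g(x)-g(y))^2\dd\pi(x)\dd\pi(y)$. If $g$ is radial and $\U g\in H^1$, then \eqref{eq:gap} applied to $\U(g-\int g\dd\pi)$ reads $\gamma\Var(g)\le\D(g,g)$, and equality holds for $h$. Take $g(r):=\int_0^r|\partial_rh|$ and $g_M:=\min\{g,M\}$. Then $g_M$ is bounded and $|\nabla_\Bn g_M|\le|\nabla_\Bn h|$, so $\U g_M\in H^1$ and
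\[
  \gamma\Var(g_M)\le\D(h,h)=\gamma\Var(h).
\]
Monotone convergence gives $\Var(g)\le\Var(h)$. But $|g(x)-g(y)|\ge|h(x)-h(y)|$ for all $x,y$, so equality holds for all $x,y$. Hence $\partial_rh$ does not change sign. Replacing $h$ by $-h$ if necessary, we assume that $h'\le0$.

\emph{Step 2: the normalized flux.} Smoothness at $o$ gives $w^2h'\to0$ as $t\to-\infty$. By \eqref{eq:h}, the function $k:=-w^{1-q}h'$ therefore satisfies
\begin{equation}\label{eq:flux}
  w^pk=\gamma\int_{-\infty}^tw^ph\dd\tau=-\gamma\int_t^0w^ph\dd\tau .
\end{equation}
Since $h$ is nonincreasing and not identically zero, \eqref{eq:flux} shows that $k>0$. Differentiating \eqref{eq:flux} gives
\begin{equation}\label{eq:k}
  k'+pzk=\gamma h .
\end{equation}
By Lemma~\ref{lem:w}, $|z|$ increases as one moves away from $t_\ast$. As $(w^p)'=pzw^p$, it follows that
\[
  p|z(t)|\int_{-\infty}^tw^p\dd\tau\le w(t)^p\quad(t\le t_\ast),\qquad p|z(t)|\int_t^0w^p\dd\tau\le w(t)^p\quad(t\ge t_\ast).
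\]
With \eqref{eq:flux} this gives $p|z|k\le\gamma\norm h_{L^\infty}$. So $k'$ is bounded by \eqref{eq:k}. Also $k$ is bounded, because $|z|$ stays away from zero near the endpoints. Hence all integrals below converge absolutely, and all boundary terms vanish.

\emph{Step 3: $k$ is strictly decreasing.} Differentiate \eqref{eq:k}, and insert $h'=-w^{q-1}k$ and \eqref{eq:z}. The result is
\[
  (w^pk')'=w^{2q}k\,\bigl(J-(\mu_3-q)\bigr).
\]
The function $w^pk'$ tends to $0$ at both endpoints, and its derivative has the sign of the strictly increasing function $J-(\mu_3-q)$. So it first decreases strictly and then increases strictly. Therefore $k'<0$.

\emph{Step 4: the cubic integral.} Multiplying \eqref{eq:h} by $h^2$ and integrating by parts gives $\gamma\int w^ph^3\dd t=2\int w^{2q}k^2h\dd t$. We insert \eqref{eq:k} and integrate by parts once more, using $(w^{2q})'=2qzw^{2q}$:
\[
  \gamma^2\int w^ph^3\dd t=2\int w^{2q}\bigl(k^2k'+pzk^3\bigr)\dd t=-\frac{q+3}q\int w^{2q}k^2k'\dd t>0 .\qedhere
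\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Let $\U h$ be the eigenfunction of Lemma~\ref{lem:sector}, normalized as in Lemma~\ref{lem:test}. If it is radial, then $\int h^3\dd\pi\ne0$ by Lemma~\ref{lem:radial}. Otherwise $\int h^3\dd\pi$ is a positive multiple of
\[
  \int_{\mathbb S^{n-1}}Y_2^3\dd\theta=6\int_{\mathbb S^{n-1}}\theta_1^2\theta_2^2\theta_3^2\dd\theta>0,
\]
where we used that every other monomial in $Y_2^3$ is odd in some variable. In both cases \eqref{eq:third} gives $Q(f_\ve)<\cloc$ for small $\ve$ of the appropriate sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}\label{subsec:proof-global}
Propositions~\ref{prop:conc} and~\ref{prop:strict} give the upper bounds in \eqref{eq:main}. Since $\cBE<\cconc$, Proposition~\ref{prop:lower} forces $\cBE\ge s\nu(s)$ for every $s\in(0,1)$. Finally, $s\nu(s)>0$ for small $s$, because $\mu_3>q$.\qed

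\section{Existence of extremals}\label{sec:attain}
By homogeneity, Theorem~\ref{thm:attain} is a consequence of the following compactness statement.

\begin{proposition}\label{prop:compact}
Let $f_k\in\M\setminus\Z$ satisfy $Q(f_k)\to\cBE$. Up to isometries, a subsequence converges in $H^1$ to some $f\in\M\setminus\Z$ with $Q(f)=\cBE$.
\end{proposition}

\begin{proof}
Write $c:=\cBE$. Since $c<\cconc<1$, \eqref{eq:sigmaQ} gives $\limsup\norm{f_k}_\lambda^2<S_n$. So we may write $f_k=f+g_k$ with $f\ne0$, as in Lemma~\ref{lem:limit}. Moreover,
\[
  N_c(f_k)-S_\lambda=(Q(f_k)-c)\dist(f_k,\Z)^2\longrightarrow0 .
\]

\emph{Step 1: the pairing.} Weak convergence gives $m(f_k)\ge m(f)-o(1)$. Along a subsequence we also have $m(f_k)\ge m(g_k)-o(1)$. To see this, let $\xi_k$ attain the supremum in $m(g_k)$. If $\xi_k$ converges, then $m(g_k)\to0$. If $d(o,\xi_k)\to\infty$, then $\ip{f_k-g_k}{\U_{\xi_k}}\to0$. Together with \eqref{eq:split}, these two bounds yield
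\begin{equation}\label{eq:two}
  S_\lambda\ge N_c(f)+(1-c)\norm{g_k}_\lambda^2-o(1),\qquad S_\lambda\ge N_c(g_k)+(1-c)\norm f_\lambda^2-o(1).
\end{equation}

\emph{Step 2: strong convergence.} Let $x\in[0,\frac12]$ be the smaller of the two masses $\norm f_{L^p}^p$ and $\lim\norm{g_k}_{L^p}^p$. Take the inequality in \eqref{eq:two} in which $N_c$ acts on the piece of larger mass. By \eqref{eq:N} and \eqref{eq:PS},
\[
  1\ge(1-x)^{\frac2p}+(1-c)x^{\frac2p}.
\]
The right-hand side is concave in $x$ and equals $1$ at $x=0$. At $x=\frac12$ it equals $(2-c)2^{-\frac2p}$, which exceeds $1$ because $c<\cdich$. Hence $x=0$, and since $f\ne0$ this means that $f\in\M$. Then $N_c(f)\ge S_\lambda$, and the first inequality in \eqref{eq:two} gives $g_k\to0$ in $H^1$.

\emph{Step 3: the limit is not in $\Z$.} Otherwise $\sigma(f_k)\to0$, and Theorem~\ref{thm:local} gives $c\ge\cloc$, contrary to Proposition~\ref{prop:strict}. So $Q$ is continuous at $f$, and $Q(f)=c$.
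\end{proof}

\end{document}
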